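# Maps of nonzero degree between Grassmannians: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankaran and Sarkar proved that a map between distinct complex or quaternionic Grassmannians of the same dimension has degree zero, provided the target is not a projective space and a certain integer is not a perfect square. We give a short elementary proof that needs no arithmetic hypothesis, and so also proves the conjecture of Ramani and Sankaran. The image in cohomology of a map of nonzero degree is stable under an explicit second-order differential operator, and the product rule then forces the image to be the whole ring. The other two theorems of Sankaran and Sarkar follow as corollaries.

## 1. Results and earlier work

Fix $\mathbb F=\mathbb C$ or $\mathbb H$, and put $d=\dim_{\mathbb R}\mathbb F$. Let $G_{n,k}$ be the Grassmannian of $k$-dimensional subspaces of $\mathbb F^n$. Since $G_{n,k}\cong G_{n,n-k}$, we assume throughout that
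$$1\le k\le n/2,\qquad 1\le l\le m/2,\qquad k(n-k)=l(m-l)=:N.$$

**Theorem.** *If $l\ge2$ and $f\colon G_{n,k}\to G_{m,l}$ is a continuous map of nonzero degree, then $(n,k)=(m,l)$.*

### Earlier work

Ramani and Sankaran [RS] proved that $\deg f=0$ when $k<l$, and conjectured the same for $2\le l<k$. The main theorem of Sankaran and Sarkar [SS, Theorem 1.2] proves this conjecture when
$$Q=(k^2-1)(l^2-1)\big((n-k)^2-1\big)\big((m-l)^2-1\big)$$
is not a perfect square, and hence for all sufficiently large $n$ when $k$ and $l$ are fixed. Their proof uses Hodge theory, the degree formula for Schubert varieties, a long computation of the norm of a primitive class, and Siegel's theorem on integral points.

The integer $Q$ can be a square, as in Oesterlé's example $(n,k)=(1190,69)$, $(m,l)=(3386,23)$. Mandal [M, Table 1] records this example and lists the square case as open in August 2026.

A second route has been available since October 2026, when Xiong [X, Theorem 1.1] proved the Hilbert series conjecture of Reiner and Tudose [RT]. I have not seen the application recorded, but it runs as follows, with cohomological degrees divided by $d$. Suppose $2\le l<k$ and $\deg f\ne0$. The image of $f^*$ is then the subalgebra generated in degrees at most $l$. By Xiong's formula, this subalgebra contains every class of degree $N-l-1$ but not every class of degree $l+1$, which contradicts Poincaré duality. The difficulty of this route lies in Xiong's theorem, whose proof uses supersymmetric polynomials, colon ideals of complete intersections and first-order deformations.

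### What is new

The proof in Section 2 gives the Theorem in all cases, so it contains [SS, Theorem 1.2] and the full conjecture. Its only inputs are the classical presentation of the cohomology ring, Poincaré duality and the product rule. It uses no Hodge theory, no intersection numbers, no number theory, and none of the results above.

The operator $\Lambda$ that we use is the dual Lefschetz operator. It belongs to the well-known $\mathfrak{sl}_2$-action on partitions in a rectangle (Stanley [St], Proctor [P]), and Ngo [N] expressed it as a second-order differential operator in the Chern classes. Lemma 2 is the standard uniqueness argument for $\mathfrak{sl}_2$-triples. It corresponds to the observation in [SS] that $f^*$ respects Lefschetz decompositions. We prove directly everything we need about $\Lambda$.

The new step is to use identity (2) below, which produces every power sum from the first two by means of $\Lambda$ and ring operations.

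Section 3, which is not needed for the Theorem, derives Theorems 1.1 and 1.3 of [SS].

## 2. Proof of the Theorem

### The cohomology ring

Let $R=H^*(G_{n,k};\mathbb Q)$, graded by $R_r=H^{dr}(G_{n,k};\mathbb Q)$ for $0\le r\le N$. Let $S$ be the ring of symmetric polynomials in $x_1,\dots,x_k$ over $\mathbb Q$. Put
$$p_j=\sum_i x_i^j,\qquad \Delta=\prod_{i<j}(x_i-x_j),\qquad s_\mu=\Delta^{-1}\det\big(x_i^{\mu_j+k-j}\big)_{1\le i,j\le k}.$$
The ring $S$ is a polynomial ring on $p_1,\dots,p_k$. The Schur polynomials $s_\mu$, for $\mu_1\ge\dots\ge\mu_k\ge0$, form a basis of $S$, and $\Delta S$ is the space of alternating polynomials.

The classical presentation of $R$, which is the same for $\mathbb C$ and $\mathbb H$, is
$$R=S/I,\qquad I=\operatorname{span}\{s_\mu:\mu_1>n-k\}.$$
The remaining $s_\mu$ form a basis of the integral cohomology. See [B] and [F, §9.4]. We use two consequences.

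**(A)** The algebra $R$ is generated by $p_1,\dots,p_k$, with no relations in degrees at most $k$. This holds because $I$ lies in degrees greater than $n-k\ge k$.

**(B)** A symmetric polynomial $u$ lies in $I$ if and only if $\Delta u$ lies in the ideal $J=(x_1^n,\dots,x_k^n)$ of $\mathbb Q[x_1,\dots,x_k]$. Indeed, distinct polynomials $\Delta s_\mu$ share no monomial, and the largest exponent in each monomial of $\Delta s_\mu$ is $\mu_1+k-1$.

Primes will denote the corresponding objects for $G_{m,l}$. In operator formulas, a ring element stands for multiplication by that element.

### Two lemmas

**Lemma 1.** *There is a linear map $\Lambda\colon R\to R$, lowering degree by one, such that*
$$[p_1,\Lambda]=2r-N\quad\text{on }R_r, \tag{1}$$
$$4j\,p_{j+1}=p_2\Lambda(p_j)+p_j\Lambda(p_2)-\Lambda(p_2p_j)\qquad(j\ge1). \tag{2}$$
*Consequently, the only $\Lambda$-stable subalgebra of $R$ containing $p_1$ and $p_2$ is $R$ itself.*

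*Proof.* Write $\partial_i=\partial/\partial x_i$ and set
$$T=\sum_{i=1}^k\big((n-1)\partial_i-x_i\partial_i^2\big).$$
The $i$-th summand sends $x_i^a$ to $a(n-a)x_i^{a-1}$. This vanishes for $a=n$, so $T$ preserves $J$. Also $T$ commutes with permutations of the variables, so it preserves $\Delta S$. By (B), the formula
$$\Lambda(u)=\Delta^{-1}T(\Delta u)$$
therefore defines an operator on $R$. It lowers degree by one, and in particular $\Lambda(1)=0$.

The product rule gives
$$[T,p_1]=k(n-1)-2\sum_i x_i\partial_i,\qquad [T,p_2]=2(n-2)p_1-4\sum_i x_i^2\partial_i.$$
If $u$ has degree $r$, then $\Delta u$ has degree $r+\binom k2$. So $[T,p_1]$ multiplies $\Delta u$ by $k(n-1)-2r-k(k-1)=N-2r$. This proves (1).

The derivation $\sum_i x_i^2\partial_i$ sends $p_j$ to $jp_{j+1}$. Hence $[[T,p_2],p_j]=-4j\,p_{j+1}$, and the same identity holds with $\Lambda$ in place of $T$. Applying it to $1\in R$ gives (2).

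By (2) and induction, a $\Lambda$-stable subalgebra containing $p_1$ and $p_2$ contains every $p_j$, so it is $R$. ∎

**Lemma 2.** *If $\varphi\colon R'\to R$ is a homomorphism of graded algebras with $\varphi(p_1')=p_1$, then $\Lambda\varphi=\varphi\Lambda'$.*

*Proof.* For a linear map $\psi\colon R'\to R$, put
$$E\psi=p_1\psi-\psi p_1',\qquad F\psi=\Lambda\psi-\psi\Lambda'.$$
Equation (1) holds in both rings with the same $N$. So if $\psi$ lowers degree by $s$, then
$$(EF-FE)\psi=[p_1,\Lambda]\,\psi-\psi\,[p_1',\Lambda']=-2s\,\psi.$$
The map $\varphi_s=F^s\varphi$ lowers degree by $s$, so $E\varphi_{s+1}=FE\varphi_s-2s\,\varphi_s$. Since $E\varphi_0=0$, induction gives
$$E\varphi_{s+1}=-s(s+1)\,\varphi_s\qquad(s\ge0).$$
Now $\varphi_{N+1}=0$ for degree reasons. Taking $s=N,N-1,\dots,1$ in turn gives $\varphi_1=0$, which is the claim. ∎

### Conclusion of the proof

The map $f^*\colon R'\to R$ is injective. Indeed, for homogeneous $u\ne0$, Poincaré duality gives $w$ with $0\ne uw\in R'_N$, and then $f^*(u)f^*(w)\ne0$ because $\deg f\ne0$.

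In particular $f^*(p_1')=\lambda p_1$ with $\lambda\ne0$. Define
$$\varphi=\lambda^{-r}f^*\quad\text{on }R'_r. \tag{3}$$
This is an injective homomorphism of graded algebras with $\varphi(p_1')=p_1$.

Since $l\ge2$, (A) gives $\dim R'_2=2\ge\dim R_2$. So the image of $\varphi$ contains $p_2$ as well as $p_1$. The image is $\Lambda$-stable by Lemma 2, and therefore equals $R$ by Lemma 1. Thus $R'\cong R$ as graded algebras.

By (A), $k$ is the least integer $t$ such that $R$ is generated in degrees at most $t$, and the same holds for $l$ and $R'$. Hence $k=l$, and $k(n-k)=l(m-l)$ gives $n=m$. ∎

## 3. The two companion theorems

In this section $l=1$ is allowed.

Let $e$ be the number of standard Young tableaux on the $k\times(n-k)$ rectangle. By Pieri's rule [F], $p_1^N$ is $e$ times a generator of the top integral cohomology group. We have $e=1$ if $k=1$. If $k\ge2$ then $e\ge2$, since the rectangle can be filled by rows or by columns.

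For any continuous $f\colon G_{n,k}\to G_{m,l}$, write $f^*(p_1')=\lambda p_1$. Here $\lambda\in\mathbb Z$, because $p_1=s_{(1)}$ generates $H^d(G_{n,k};\mathbb Z)$. Taking $N$-th powers gives
$$|\deg f|=|\lambda|^N\,e/e'. \tag{4}$$

**Corollary 1** ([SS, Theorem 1.3]). *If $f\colon G_{n,k}\to G_{m,l}$ has degree $\pm1$, then $(n,k)=(m,l)$ and $f$ is a homotopy equivalence.*

*Proof.* If $l\ge2$, the Theorem gives $(n,k)=(m,l)$. If $l=1$, then $e'=1$ and (4) forces $e=1$, so $k=1$ and $n=m$.

A map of degree $\pm1$ is surjective on integral homology, by Poincaré duality and the projection formula. A surjective endomorphism of a finitely generated abelian group is bijective, so $f$ is a homology isomorphism. Grassmannians are simply connected CW complexes, so $f$ is a homotopy equivalence by Whitehead's theorem. ∎

**Corollary 2** ([SS, Theorem 1.1]). *There are algebra generators $u_i\in H^{di}(G_{m,l};\mathbb Q)$, $1\le i\le l$, such that $f^*(u_i)=\pm g^*(u_i)$ whenever $f,g\colon G_{n,k}\to G_{m,l}$ have the same nonzero degree.*

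*Proof.* By (4), the degree determines $\lambda$ up to sign. This settles the case $l=1$, with $u_1=p_1'$.

Let $l\ge2$, so that $N\ge4$. By the Theorem we may assume $R'=R$. Let $\Gamma$ be the group of graded algebra automorphisms of $R$ that fix $p_1$. Its elements commute with $\Lambda$ by Lemma 2. We first show that $|\Gamma|\le2$.

If $w\in R_r$ and $\Lambda w=0$, then (1) and induction give
$$\Lambda(p_1^sw)=s(N-2r-s+1)\,p_1^{s-1}w\qquad(s\ge1). \tag{5}$$
In particular $\Lambda(p_1^2)=2(N-1)p_1\ne0$. So the kernel of $\Lambda\colon R_2\to R_1$ is a line $\mathbb Qv$, and $p_1^2,v$ form a basis of $R_2$.

Apply (5) to $w=v$. The values $s=1,\dots,N-4$ show that $p_1^{N-4}v\ne0$. The value $s=N-1$ shows that $p_1^{N-2}v=0$, because $R_{N+1}=0$. By Poincaré duality, $p_1^{N-4}v$ has nonzero product with some element of $R_2$. Its product with $p_1^2$ is zero, so $p_1^{N-4}v^2\ne0$.

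Each $\gamma\in\Gamma$ preserves the line $\mathbb Qv$ and acts trivially on $R_N=\mathbb Qp_1^N$. Applying $\gamma$ to $p_1^{N-4}v^2$ gives $\gamma v=\pm v$. If $\gamma v=v$, then the fixed subalgebra of $\gamma$ is $\Lambda$-stable and contains $p_1$ and $p_2$, so $\gamma$ is the identity by Lemma 1. Thus $\Gamma$ embeds in $\{\pm1\}$.

Let $\tau$ generate $\Gamma$, so that $\tau^2=1$. For $1\le i\le l$, at least one of $p_i+\tau p_i$ and $p_i-\tau p_i$ is a nonzero multiple of $p_i$ plus a polynomial in $p_1,\dots,p_{i-1}$. Call it $u_i$. The $u_i$ generate $R$, and $\tau u_i=\pm u_i$.

For any $f$ of nonzero degree, the map $\varphi$ of (3) lies in $\Gamma$. Hence $f^*(u_i)=\pm\lambda^iu_i$, which is determined up to sign by $\deg f$. ∎

Hoffman's classification [H] gives the sharper fact that $\Gamma$ is trivial unless $n=2k$. We did not need it.
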